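\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\begin{document}

\begin{center}
{\Large\bf Optimal dividends and capital injections in continuous time for Markov additive and general c\`adl\`ag processes}
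\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all optimal strategies in de Finetti's dividend problem with capital injections when the capital is an arbitrary adapted c\`adl\`ag process, the discounting is stochastic, and dividends may be paid on an arbitrary closed optional set of times. The only integrability assumption is that the value is finite. We also give criteria for the existence and uniqueness of an optimal strategy. This extends a theorem of Noba on Markov additive processes (MAPs) with dividends at renewal times, and settles the case left open there, in which dividends may be paid at any time. For a MAP modulated by a general right process, we prove that the Markov-modulated double barrier strategy exists and is optimal, and we characterize the optimal barriers by Laplace transforms of hitting times. The proof splits a strategy into levels and solves a switching problem at each level.
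\end{abstract}

\section{Introduction}
A firm whose capital follows a process $X$ pays dividends and is kept solvent by capital injections, each unit of which costs $\beta>1$. De Finetti's problem with capital injections asks for the strategies that maximize the expected net present value of the dividends less this cost. We speak of the classical--classical setting when dividends may be paid at all times, and of the periodic--classical setting when they are restricted to the epochs of an independent renewal process.

Our starting point is the work of Noba \cite{Nob2026}. There $X$ is the additive component of a Markov additive process (MAP) $(X,Y)$ whose modulator $Y$ is a right process on a Radon space $E$. The discount rate is bounded away from zero, and
\begin{equation}\label{M}
\sup_{y\in E}\bfE_{(0,y)}\Big[\sup_{s\le1}|X_s|\Big]<\infty .
\end{equation}
The main results, \cite[Theorems 3.2 and 3.3]{Nob2026}, describe the optimal barriers and all optimal strategies in the periodic--classical setting. For the classical--classical setting, \cite[Section 4]{Nob2026} shows that the periodic barriers increase to a function $\un\bfb_V$ and suggests that reflection at $0$ and at $\un\bfb_V(Y)$ is optimal. This is left open in \cite[Remark 4.3]{Nob2026}.

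In the classical--classical setting, double barrier strategies are known to be optimal for spectrally one-sided L\'evy processes \cite{APP,BKY}, for L\'evy processes with two-sided jumps \cite{Nob2021}, and for MAPs with finite $E$ \cite{MNPY}. Ferrari and Schuhmann \cite{FS} treat Brownian motion with drift on a finite horizon, when an associated stopping boundary is continuous and strictly positive. We know of no result for a general modulator.

Two difficulties arise in that case. First, $t\mapsto\un\bfb_V(Y_t)$ is not known to be c\`adl\`ag, and it may vanish. Reflection between touching boundaries can require an infinite amount of control in finite time \cite{BKR}, so even the existence of the candidate strategy needs proof. Second, the largest optimal barrier is found in \cite{Nob2026} as the point where the marginal value of capital falls below $1$. When dividends are always allowed, there is no such point. We proceed as follows.
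\begin{enumerate}
\item[(i)] We solve the problem for a single unit of capital, which is alternately paid out and injected back. The upper barrier is obtained from the lower one by perturbing $\beta$.
\item[(ii)] We decompose a strategy into such units, one for each level of the net payout.
\item[(iii)] We show that the discounted cost of the successive round trips of a unit decays geometrically. This gives the existence of the double barrier strategy, and integration over the levels gives its optimality.
\end{enumerate}
Several ingredients come from earlier work. The link between reflected control problems and optimal stopping with absorption is due to Karatzas and Shreve \cite{KS} and El Karoui and Karatzas \cite{EKK}, and was applied to dividends in \cite{FS}. The correspondence between singular controls and families of switching controls is due to Guo and Tomecek \cite{GT}. Reading a threshold process off a family of stopping problems follows Bank and El Karoui \cite{BEK}, and formula \eqref{K} is the explicit Skorokhod map of \cite{KLRS,BKR}.

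The argument needs neither the Markov property nor a semimartingale structure. Theorem \ref{main} therefore extends \cite[Theorem 3.3]{Nob2026} in three directions: $X$ is any adapted c\`adl\`ag process, the renewal epochs are replaced by any closed optional set, and \eqref{M} is replaced by finiteness of the value. Closedness cannot be dropped (Remark \ref{sharp}). Theorem \ref{exun} decides when an optimal strategy exists and when it is unique. For MAPs, Theorem \ref{MAP1} proves the statement suggested in \cite{Nob2026}, and Theorem \ref{MAP2} is the continuous-time counterpart of \cite[Theorem 3.2]{Nob2026}. We also answer the question in \cite[Remark 3.1]{Nob2026} in the negative.

Section \ref{S2} formulates the problem. Section \ref{S3} states and proves the general results, and Section \ref{S4} applies them to MAPs. The more technical proofs are collected in the appendices.

\section{Preliminaries}\label{S2}
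\subsection{Capital, discounting and dividend opportunities}
Let $(\Omega,\cF,(\cF_t),\bfP)$ satisfy the usual conditions. We are given
\begin{itemize}
\item a real-valued adapted c\`adl\`ag process $X$;
\item an adapted, continuous, strictly decreasing discount factor $D$ with $D_0=1$ and $D_\infty:=\lim_{t\to\infty}D_t=0$;
\item an optional set $\cO\subset[0,\infty)\times\Omega$ of dividend opportunities, with closed sections.
\end{itemize}
Stopping times may be infinite, and relations between random objects hold almost surely. We write $x^\pm=(\pm x)\vee0$ and, with $\inf\varnothing=\infty$,
\[
\sigma^a_t:=\inf\{s\ge t:X_s<a\},\qquad a\in\bR .
\]

\subsection{Optimal dividend problem with capital injections}
A \emph{strategy} is a pair $\pi=(L^\pi,R^\pi)$ of adapted, non-decreasing, c\`adl\`ag processes with $L^\pi_{0-}=R^\pi_{0-}=0$, such that $\diff L^\pi$ is carried by $\cO$ and
\[
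U^\pi:=X-K^\pi\ge0,\qquad\text{where }K^\pi:=L^\pi-R^\pi .
\]
Put $v^L_\pi:=\bfE\int_{[0,\infty)}D_t\,\diff L^\pi_t$ and $v^R_\pi:=\bfE\int_{[0,\infty)}D_t\,\diff R^\pi_t$. The strategy is \emph{admissible} if $v^R_\pi<\infty$, and $\Pi$ is the set of admissible strategies. We fix $\beta>1$ and set
\[
v_\pi:=v^L_\pi-\beta v^R_\pi,\qquad
V_\gamma:=\sup_{\pi\in\Pi}(v^L_\pi-\gamma v^R_\pi)\quad(\gamma\ge1),\qquad V:=V_\beta ,
\]
with $V_\gamma=-\infty$ if $\Pi=\varnothing$. We call $\pi\in\Pi$ \emph{optimal} if $v_\pi=V$. By Fubini's theorem,
\begin{equation}\label{fub}
v^L_\pi-\gamma v^R_\pi=\bfE\int_0^\infty K^\pi_t\,|\diff D_t|-(\gamma-1)v^R_\pi,\qquad\pi\in\Pi .
\end{equation}
Define
\[
I_+:=\bfE\int_0^\infty X_t^+\,|\diff D_t|,\qquad
I_-:=\bfE\int_0^\infty\sup_{s\le t}X_s^-\,|\diff D_t|=\int_{-\infty}^0\bfE[D_{\sigma^a_0}]\,\diff a .
\]
Every strategy has $R^\pi_t\ge\sup_{s\le t}X^-_s$, and equality is possible with $L^\pi=0$. Hence $\Pi\ne\varnothing$ if and only if $I_-<\infty$. In that case $\gamma\mapsto V_\gamma$ is convex and non-increasing, and $-\gamma I_-\le V_\gamma\le I_+$.

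\subsection{Reflection at a random barrier}
A \emph{barrier} is an optional process $B$ with values in $[0,\infty]$ that equals $\infty$ outside $\cO$. It is \emph{regular} if $B_t\le\liminf_{s\downarrow t}B_s$ for all $t$. A \emph{double barrier strategy} at $B$ is a strategy $\pi$ such that $\diff L^\pi$ and $\diff R^\pi$ are mutually singular and
\[
U^\pi\le B,\qquad U^\pi=B\quad\diff L^\pi\text{-a.e.},\qquad U^\pi=0\quad\diff R^\pi\text{-a.e.}
\]
We will use a standard comparison. For any two strategies $\pi$ and $\pi'$,
\begin{equation}\label{comp}
K^\pi\le K^{\pi'}\ \ \diff L^\pi\text{-a.e.}\quad\text{and}\quad U^{\pi'}=0\ \ \diff R^{\pi'}\text{-a.e.}
\quad\Longrightarrow\quad K^\pi\le K^{\pi'}.
\end{equation}
Indeed, $\delta=K^\pi-K^{\pi'}$ satisfies
$(\delta_t^+)^2\le2\int_{[0,t]}\delta^+_s\,\diff\delta_s\le2\int_{[0,t]}\delta^+_s\,\diff(L^\pi_s+R^{\pi'}_s)=0$.
In particular there is at most one double barrier strategy at $B$. When it exists we denote it by $\pi_B$.

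\section{Optimal strategies for general dividend opportunities}\label{S3}
We begin with the statements. For a stopping time $S$, let $\cT_S$ be the set of stopping times $\tau\ge S$ with $\tau\in\cO$ on $\{\tau<\infty\}$. For $a\in\bR$ and $t\in[S,\infty]$, put
\[
G^a_S(t):=D_t1_{\{t<\sigma^a_S\}}+\beta D_{\sigma^a_S}1_{\{t\ge\sigma^a_S\}},\qquad
Z^a(S):=\esssup_{\tau\in\cT_S}\bfE[G^a_S(\tau)\mid\cF_S].
\]
Thus $Z^a(S)$ is the worth of a retained unit of capital, which is either paid out at $\tau$ or spares an injection at $\sigma^a_S$. Both $G^a_S$ and $Z^a(S)$ are non-decreasing in $a$ and in $\beta$, and $Z^a(S)=Z^a(T)$ on $\{S=T\}$. Moreover,
\begin{equation}\label{Zb}
0\le Z^a(S)\le\beta D_S,\qquad Z^a(S)=\beta D_S\text{ on }\{\sigma^a_S=S\},\qquad Z^a(S)\ge D_S\text{ on }\{S\in\cO\}.
\end{equation}

\begin{Prop}\label{bar}
There is a regular barrier $\un B$, unique up to indistinguishability, such that for every $a\in\bR$ and every stopping time $S$,
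\begin{equation}\label{defB}
\{S<\infty,\ X_S-a\ge\un B_S\}=\{S\in\cO,\ Z^a(S)=D_S\}.
\end{equation}
It is non-decreasing in $\beta$. Moreover, $Z^{a_n}(S)\uparrow Z^a(S)$ whenever $a_n\uparrow a$.
\end{Prop}
The proof is in Appendix \ref{AppA}. Write $\un B^\gamma$ for the barrier obtained with $\gamma>1$ in place of $\beta$, and define
\[
\ov B:=\lim_{n\to\infty}\un B^{\beta+1/n}\ \ge\ \un B .
\]

\begin{Thm}\label{main}
Suppose that $V$ is finite. A strategy $\pi\in\Pi$ is optimal if and only if the following hold almost surely.
\begin{enumerate}
\item[\rm(i)] The measures $\diff L^\pi$ and $\diff R^\pi$ are mutually singular.
\item[\rm(ii)] $U^\pi_t=0$ for $\diff R^\pi$-a.e.\ $t$.
\item[\rm(iii)] $U^\pi_t\ge\un B_t$ for $\diff L^\pi$-a.e.\ $t$.
\item[\rm(iv)] $U^\pi_t\le\ov B_t$ for all $t\in\cO$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{dbl}
For every regular barrier $B\ge\un B$, the strategy $\pi_B$ exists. If $V_\gamma$ is finite for some $\gamma\in[1,\beta)$, then $\pi_B$ is admissible, with
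\begin{equation}\label{cost}
v^R_{\pi_B}\le\frac{V_\gamma+\beta I_-}{\beta-\gamma},
\end{equation}
and it is optimal whenever $B\le\ov B$. In particular, $\pi_{\un B}$ is optimal if $I_++I_-<\infty$.
\end{Thm}

\begin{Thm}\label{exun}
Suppose that $V$ is finite.
\begin{enumerate}
\item[\rm(1)] An optimal strategy exists if and only if $\gamma\mapsto V_\gamma$ has a finite right derivative at $\beta$.
\item[\rm(2)] Suppose also that $V_\gamma$ is finite for some $\gamma\in[1,\beta)$. Then $\pi_{\un B}$ is the only optimal strategy if and only if $\gamma\mapsto V_\gamma$ is differentiable at $\beta$.
\end{enumerate}
Hence, among the $\beta$ for which $V$ is finite, all but countably many admit exactly one optimal strategy.
\end{Thm}

The proofs have three steps.
\begin{itemize}
\item[] \textbf{Step 1.} We solve a switching problem for one unit of capital.
\item[] \textbf{Step 2.} We translate (i)--(iv) into conditions on the levels of $K^\pi$.
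\item[] \textbf{Step 3.} We construct $\pi_B$ and integrate over the levels.
\end{itemize}
Throughout, $\Lambda:=X-\un B$ and $\Lambda^\circ:=X-\ov B$, both set to $-\infty$ at time $\infty$. Then $\Lambda^\circ\le\Lambda\le X$. Choosing $\tau=\infty$ in the definition of $Z^a(S)$ and using \eqref{defB}, we get
\begin{equation}\label{key}
\beta\,\bfE[D_{\sigma^a_S}\mid\cF_S]\le D_S,\quad\text{and hence }\sigma^a_S>S,\qquad\text{on }\{\Lambda_S\ge a\}.
\end{equation}

\medskip\noindent\textbf{Step 1.}
We need two properties of $Z^a$, which are proved in Appendix \ref{AppA}.
\begin{Lem}\label{Z}
Let $a\in\bR$ and let $S$ be a stopping time.
\begin{enumerate}
\item[\rm(a)] If $T$ is a stopping time with $S\le T\le\sigma^a_S$, then $\bfE[Z^a(S)]\ge\bfE[Z^a(T)]$. Equality holds if $\Lambda^\circ<a$ on $[S,T)$.
\item[\rm(b)] If $\tau\in\cT_S$ and $\tau>S$ on $\{S<\infty\}$, then $\bfE[G^a_S(\tau)\mid\cF_S]<D_S$ on $\{\Lambda^\circ_S>a\}$.
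\end{enumerate}
\end{Lem}

A \emph{rule at level $a$} is an adapted c\`adl\`ag process $\chi$ with values in $\{0,1\}$ and a deterministic initial state $\chi_{0-}\in\{0,1\}$, such that $\chi$ jumps upwards only in $\cO$, and $\chi_t=0$ whenever $X_t<a$. State $1$ means that the unit has been paid out. By right-continuity, $\chi_t=0$ whenever $\sigma^a_t=t$. Put
\[
j^\pm(\chi):=\bfE\sum_{t\ge0}D_t1_{\{\Delta\chi_t=\pm1\}} .
\]
Jumps alternate, so $j^+\le j^-+1$. The rule is \emph{admissible} if $j^-(\chi)<\infty$, and its value is then $j(\chi):=j^+(\chi)-\beta j^-(\chi)$. Consider the following conditions.
\begin{itemize}
\item[(s1)] $\sigma^a_t=t$ at every downward jump time $t$.
\item[(s2)] $\Lambda_t\ge a$ at every upward jump time $t$.
\item[(s3)] $\Lambda^\circ_t<a$ whenever $\chi_t=0$ and $\sigma^a_t>t$.
\item[(s3$'$)] $\Lambda^\circ_t\le a$ whenever $\chi_t=0$.
\end{itemize}

\begin{Lem}\label{sw}
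Let $\chi$ be an admissible rule at level $a$.
\begin{enumerate}
\item[\rm(a)] If $\chi$ satisfies {\rm(s1), (s2)} and {\rm(s3)}, then for every admissible rule $\chi'$ at level $a$,
\[
j(\chi)-j(\chi')\ge(\chi'_{0-}-\chi_{0-})\,\bfE[Z^a(0)] .
\]
\item[\rm(b)] If $\chi$ maximizes $j$ among the admissible rules at level $a$ with the same initial state, then it satisfies {\rm(s1), (s2)} and {\rm(s3$'$)}.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Let $\zeta_0=0$, and let $\zeta_1,\zeta_2,\dots$ be the successive jump times of $(\chi,\chi')$ in $(0,\infty)$, equal to $\infty$ once these are exhausted. Terms with $\zeta_k=\infty$ are read as zero. By (s1), (s2), \eqref{Zb} and \eqref{defB}, the payoff of $\chi$ at time $\zeta_k$ is exactly $Z^a(\zeta_k)\Delta\chi_{\zeta_k}$. By \eqref{Zb}, that of $\chi'$ is at most $Z^a(\zeta_k)\Delta\chi'_{\zeta_k}$. Admissibility gives $\bfE\sum_kZ^a(\zeta_k)<\infty$. With $\delta=\chi-\chi'$, summation by parts yields
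\[
j(\chi)-j(\chi')\ge-\delta_{0-}\bfE[Z^a(0)]+\sum_{k\ge0}\bfE\big[\delta_{\zeta_k}\big(Z^a(\zeta_k)-Z^a(\zeta_{k+1})\big)\big].
\]
On $\{\delta_{\zeta_k}\ne0\}$ one of the two rules equals $1$ on $[\zeta_k,\zeta_{k+1})$, so $\zeta_{k+1}\le\sigma^a_{\zeta_k}$. Apply Lemma \ref{Z}(a) to $\zeta_k$ and $\zeta_{k+1}$, set to $\infty$ outside the event considered. The event $\{\delta_{\zeta_k}=1\}$ contributes a non-negative amount. On $\{\delta_{\zeta_k}=-1\}$, (s3) gives $\Lambda^\circ<a$ on $[\zeta_k,\zeta_{k+1})$, so this event contributes zero.

(b) Let $S$ be a stopping time such that, on $\{S<\infty\}$, we have $\chi_S=0$, $\sigma^a_S>S$, and either $\chi_{S-}=1$ or $S\in\cO$. Let $\tau\in\cT_S$ be the first upward jump time of $\chi$ after $S$. Then $\chi+1_{[S,\tau\wedge\sigma^a_S)}$ is an admissible rule, and its total payoff exceeds that of $\chi$ by
\begin{equation}\label{gain}
D_S\big(\beta1_{\{\chi_{S-}=1\}}+1_{\{\chi_{S-}=0\}}\big)-G^a_S(\tau).
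\end{equation}
First let $S$ be the $k$th downward jump time if (s1) fails at that time, and $\infty$ otherwise. Since $D$ is strictly decreasing, \eqref{gain} is strictly positive on $\{S<\infty\}$. Hence $S=\infty$, and (s1) holds.

If (s3$'$) fails, the optional section theorem gives a stopping time $S$, finite with positive probability, with $\chi_S=0$ and $\Lambda^\circ_S>a$ on $\{S<\infty\}$. On this event $S\in\cO$ and $X_S>a$. By Lemma \ref{Z}(b), \eqref{gain} has positive expectation, a contradiction.

Finally, let $S$ be the $k$th upward jump time. By (s1), $\chi=1$ on $[S,\sigma^a_S)$. For any $\tau\in\cT_S$, the admissible rule $\chi-1_{[S,\tau\wedge\sigma^a_S)}$ changes the payoff by $G^a_S(\tau)-D_S$, so $\bfE[G^a_S(\tau)-D_S]\le0$. Replacing $\tau$ by $S$ outside an arbitrary event of $\cF_S$, we obtain $Z^a(S)=D_S$. Now (s2) follows from \eqref{defB}.
\end{proof}

\medskip\noindent\textbf{Step 2.}
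Let $K:[0,\infty)\to\bR$ be right-continuous, with $K_{0-}:=0$. Its \emph{levels} are
\[
\chi^a_{0-}:=1_{\{a<0\}},\qquad\chi^a_t:=\limsup_{n\to\infty}1_{\{K_{t_n}>a\}},\qquad t_n:=2^{-n}(\lfloor2^nt\rfloor+1).
\]
They satisfy
\begin{equation}\label{sand}
1_{\{K_t>a\}}\le\chi^a_t\le1_{\{K_t\ge a\}} .
\end{equation}
For dyadic $m>0$, let $N_m(a)$ be the variation of $s\mapsto1_{\{K_s>a\}}$ along $0-$ and the dyadic points of $[0,m]$. The next lemma is a form of the coarea formula; see Appendix \ref{AppA}.

\begin{Lem}\label{co}
The total variation of $K$ on $[0,m]$, including the jump at $0$, is $\int_\bR N_m(a)\,\diff a$. If it is finite for all $m$ and $K=L-R$ is the Jordan decomposition, then the following hold.
\begin{enumerate}
\item[\rm(a)] For a.e.\ $a$, the function $\chi^a$ is c\`adl\`ag and jumps at every $t$ with $K_t=a$.
\item[\rm(b)] For Borel $f\ge0$, $\int f\,\diff L=\int_\bR\sum_tf(t)1_{\{\Delta\chi^a_t=1\}}\,\diff a$, and likewise for $R$ and the downward jumps.
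\item[\rm(c)] Let $h:[0,\infty)\to[-\infty,\infty]$ be Borel. Then $K\le h$ $\diff L$-a.e.\ if and only if, for a.e.\ $a$, $h\ge a$ at all upward jumps of $\chi^a$. Likewise, $K\ge h$ $\diff R$-a.e.\ if and only if, for a.e.\ $a$, $h\le a$ at all downward jumps of $\chi^a$.
\end{enumerate}
\end{Lem}

When $K$ is an adapted process, $\chi^a_t(\omega)$ is adapted and jointly measurable in $(t,a,\omega)$. The exceptional sets of pairs $(a,\omega)$ below are measurable for the completion of $\diff a\otimes\bfP$, by the measurable projection theorem. We may therefore interchange ``for a.e.\ $a$'' and ``almost surely''.

\begin{Lem}\label{lev}
Let $\pi$ be a strategy satisfying {\rm(i)}, and let $\chi^a$ be the levels of $K^\pi$. Then $\chi^a$ is a rule at level $a$ for a.e.\ $a$, and
\begin{equation}\label{int}
v^L_\pi=\int_\bR j^+(\chi^a)\,\diff a,\qquad v^R_\pi=\int_\bR j^-(\chi^a)\,\diff a .
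\end{equation}
If $\pi$ satisfies {\rm(ii)--(iv)}, then a.e.\ level satisfies {\rm(s1), (s2)} and {\rm(s3)}. Conversely, if a.e.\ level satisfies {\rm(s1), (s2)} and {\rm(s3$'$)}, then $\pi$ satisfies {\rm(ii)--(iv)}.
\end{Lem}
\begin{proof}
We drop the superscript $\pi$. By (i), $(L,R)$ is the Jordan decomposition of $K$. The first assertions follow from $K\le X$, \eqref{sand} and Lemma \ref{co}(b). Condition (iii) says that $K\le\Lambda$ $\diff L$-a.e. By Lemma \ref{co}(c), it is equivalent to (s2) for a.e.\ $a$.

Assume (ii) and (iv). For a.e.\ $a$, Lemma \ref{co}(b) gives $X_t=K_t\le a$ at each downward jump time $t$ of $\chi^a$. If $X_t<a$, then $\sigma^a_t=t$. Suppose that $X_t=K_t=a$. For small $\varepsilon>0$ we have $\chi^a=0$ on $(t,t+\varepsilon)$, so $K<a$ there by Lemma \ref{co}(a). Thus $\diff R$ charges this interval, and by (ii) it contains a time $s$ with $X_s=K_s<a$. Again $\sigma^a_t=t$, which proves (s1). If $\chi^a_t=0$ and $\sigma^a_t>t$, then $t$ is not a jump time, by (s1). Hence $K_t<a$, and (iv) gives $\Lambda^\circ_t\le K_t<a$. This is (s3).

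Conversely, (s1) gives $X\le a$ at the downward jumps, so (ii) follows from Lemma \ref{co}(c). Applying (s3$'$) along a countable dense set of levels, we find that $K_t<a$ implies $\Lambda^\circ_t\le a$ for all those $a$. Hence $\Lambda^\circ\le K$, which is (iv).
\end{proof}

\medskip\noindent\textbf{Step 3.}
Let $B\ge\un B$ be a regular barrier and put $H:=X-B$. Then $H\le\Lambda$ and $\limsup_{s\downarrow t}H_s\le H_t$. Define the adapted process
\begin{equation}\label{K}
K_t:=\Big(0\wedge\inf_{[0,t]}X\Big)\vee\sup_{s\in[0,t]}\Big(H_s\wedge\inf_{[s,t]}X\Big).
\end{equation}
For $a\in\bR$, put $T^a_0:=\sigma^a_0$ if $a<0$ and $T^a_0:=0$ otherwise. For $k\ge1$, put
\[
S^a_k:=\inf\{t\ge T^a_{k-1}:H_t>a\},\qquad T^a_k:=\sigma^a_{S^a_k},
\]
and let
\[
\eta^a:=1_{[0,T^a_0)}+\sum_{k\ge1}1_{[S^a_k,T^a_k)},\qquad\eta^a_{0-}:=1_{\{a<0\}} .
\]

\begin{Lem}\label{con}
Each $\eta^a$ is an admissible rule at level $a$. The process $K$ is right-continuous and has locally finite variation, and its Jordan decomposition is $\pi_B$. Its level $\chi^a$ equals $\eta^a$ for a.e.\ $a$.
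\end{Lem}
\begin{proof}
On $\{S^a_k<\infty\}$, semicontinuity gives $\Lambda_{S^a_k}\ge H_{S^a_k}\ge a$, and in particular $S^a_k\in\cO$. By \eqref{key},
\[
\beta\,\bfE[D_{T^a_k}]\le\bfE[D_{S^a_k}]\le\bfE[D_{T^a_{k-1}}],
\]
and therefore
\begin{equation}\label{geo}
\sum_{k\ge1}\bfE[D_{S^a_k}]\le\sum_{k\ge0}\bfE[D_{T^a_k}]\le\frac{\beta}{\beta-1}.
\end{equation}
Hence $S^a_k\to\infty$. We have $\sigma^a_t>t$ at each finite $t=S^a_k$, by \eqref{key}. We have $\sigma^a_t=t$ at each finite $t=T^a_k$, where $k=0$ is included only if $a<0$. So these times are distinct, and they are exactly the upward and the downward jump times of $\eta^a$. By \eqref{geo}, $\eta^a$ is an admissible rule.

From \eqref{K} we read off $H\le K\le X$ and $|K_t|\le\sup_{[0,t]}|X|$. We also obtain
\begin{equation}\label{two}
K_s\wedge\inf_{(s,t]}X\le K_t\le K_s\vee\sup_{(s,t]}H,\qquad s<t,
\end{equation}
including the case $s=0-$, where $(s,t]$ means $[0,t]$. Letting $t\downarrow s$ shows that $K$ is right-continuous. Since $K_{S^a_k}\ge a$, the first inequality in \eqref{two} gives $K\ge a$ on $[S^a_k,T^a_k)$. Since $K\le X\le a$ at the downward jumps of $\eta^a$, the second gives $K\le a$ from such a jump until the next upward jump. The initial interval is handled with $s=0-$. Thus
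\[
1_{\{K>a\}}\le\eta^a\le1_{\{K\ge a\}} .
\]

For all but countably many $a$, we have $\bfP(K_s=a)=0$ for every dyadic $s$. For these $a$, $\chi^a=\eta^a$, and $N_m(a)$ is at most the number of jumps of $\eta^a$ in $[0,m]$. By \eqref{geo}, $\bfE[D_mN_m(a)]\le2\beta/(\beta-1)$, so $N_m$ is almost surely locally integrable in $a$. It vanishes for $|a|>\sup_{[0,m]}|X|$. By Lemma \ref{co}, $K$ has locally finite variation.

Let $K=L-R$ be the Jordan decomposition. By Lemma \ref{co}(c), $K=H$ $\diff L$-a.e.\ and $K=X$ $\diff R$-a.e. As $H=-\infty$ outside $\cO$, the measure $\diff L$ is carried by $\cO$. So $(L,R)$ is the double barrier strategy at $B$.
\end{proof}

At this point $\pi_B$ is not known to be admissible, so we truncate it.

\begin{Lem}\label{tr}
If $I_-<\infty$, there are $\pi_n\in\Pi$ with $v_{\pi_n}\ge-\beta I_-$ such that $v^R_{\pi_n}\uparrow v^R_{\pi_B}$ and $v_{\pi_n}\uparrow\int_\bR j(\eta^a)\,\diff a$.
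\end{Lem}
\begin{proof}
Let $\vartheta_n:=\sigma^{-n}_0$, which increases to $\infty$. Let $\pi_n$ be the double barrier strategy at the regular barrier equal to $B\vee(X-n)$ on $[0,\vartheta_n)$ and to $\infty$ afterwards. Its levels with $|a|>n$ have no upward jumps. Those with $|a|<n$ keep exactly the intervals $[S^a_k,T^a_k)$ for which $S^a_k<\vartheta_n$. By \eqref{int},
\begin{align*}
v^R_{\pi_n}&=I_-+\int_{-n}^n\sum_{k\ge1}\bfE[D_{T^a_k};S^a_k<\vartheta_n]\,\diff a,\\
v_{\pi_n}&=-\beta I_-+\int_{-n}^n\sum_{k\ge1}\bfE[D_{S^a_k}-\beta D_{T^a_k};S^a_k<\vartheta_n]\,\diff a .
\end{align*}
The first quantity is finite by \eqref{geo}. By \eqref{key}, the terms in the second line are non-negative and non-decreasing in $n$. Monotone convergence gives both limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B=\un B$ and put $w(a):=j(\eta^a)$. The strategy $\pi_{\un B}$ satisfies (i)--(iv). By Lemmas \ref{con}, \ref{lev} and \ref{sw}(a), for a.e.\ $a$ the number $w(a)$ is the maximum of $j$ over the admissible rules at level $a$ with initial state $1_{\{a<0\}}$.

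Let $\pi\in\Pi$. Replacing $\pi$ by the Jordan decomposition of $K^\pi$ removes the same measure $\mu$ from $\diff L^\pi$ and $\diff R^\pi$. This raises $v_\pi$ by $(\beta-1)\bfE\int D\,\diff\mu$, which is positive unless (i) holds. If (i) holds, then $v_\pi=\int j(\chi^a)\,\diff a\le\int w(a)\,\diff a$ by \eqref{int}. Together with Lemma \ref{tr}, this proves that
\begin{equation}\label{val}
V=\int_\bR w(a)\,\diff a\qquad\text{whenever }I_-<\infty .
\end{equation}
Since $V$ is finite, $\pi$ is optimal if and only if (i) holds and $j(\chi^a)=w(a)$ for a.e.\ $a$. By Lemmas \ref{sw} and \ref{lev}, given (i), the latter property is equivalent to (ii)--(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dbl}]
Existence is Lemma \ref{con}. The strategies of Lemma \ref{tr} satisfy
\[
V_\gamma\ge v_{\pi_n}+(\beta-\gamma)v^R_{\pi_n}\ge-\beta I_-+(\beta-\gamma)v^R_{\pi_n},
\]
and \eqref{cost} follows as $n\to\infty$. If $B\le\ov B$, then $\pi_B$ satisfies (i)--(iv), so it is optimal by Theorem \ref{main}. For the last assertion take $\gamma=1$.
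\end{proof}

\begin{proof}[Proof of Theorem \ref{exun}]
If $\pi$ is optimal, then $V_\gamma\ge V-(\gamma-\beta)v^R_\pi$ for all $\gamma\ge1$. So $-v^R_\pi$ is a subgradient at $\beta$, and the right derivative is finite.

Suppose that $\gamma\mapsto V_\gamma$ is finite near $\beta$ and differentiable at $\beta$, and let $\pi$ be optimal. Then $v^R_\pi=v^R_{\pi_{\un B}}$, and \eqref{fub} gives $\bfE\int K^\pi|\diff D|=\bfE\int K^{\pi_{\un B}}|\diff D|$. By (iii), $K^\pi\le\Lambda\le K^{\pi_{\un B}}$ $\diff L^\pi$-a.e., so $K^\pi\le K^{\pi_{\un B}}$ by \eqref{comp}. These processes are right-continuous and $|\diff D|$ has full support, so they coincide. By (i), $\pi=\pi_{\un B}$.

The two remaining implications follow from this claim: if a one-sided derivative at $\beta$ is finite and equals $-c$, then some optimal strategy has $v^R=c$. Let $\gamma_n\to\beta$ strictly monotonically from that side, within the interior of $\{\gamma\ge1:V_\gamma<\infty\}$. By Theorem \ref{dbl}, $\pi^n:=\pi_{\un B^{\gamma_n}}$ is optimal for the cost $\gamma_n$. Hence $-v^R_{\pi^n}$ is a subgradient at $\gamma_n$, and $v^R_{\pi^n}\to c$. By \eqref{K}, $K^{\pi^n}$ is monotone in $n$ and converges pointwise to a locally bounded process $\tilde K\le X$. The negative variation $\tilde R_t$ of $\tilde K$ on $[0,t]$ is at most $\liminf_nR^{\pi^n}_t$, and Fatou's lemma gives
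\[
\bfE\int_0^\infty\liminf_{n\to\infty}R^{\pi^n}_t\,|\diff D_t|\le c .
\]
Thus $\tilde K$ has locally finite variation. Let $\pi$ be the Jordan decomposition of $t\mapsto\tilde K_{t+}$. The complement of $\cO$ is open in $[0,\infty)$, and $\tilde K$ is non-increasing on each of its components (starting from $\tilde K_{0-}=0$ if $0\notin\cO$). So $\pi$ is a strategy. Since $R^\pi_t\le\tilde R_{t+}$, we have $v^R_\pi\le c$. By monotone convergence and \eqref{fub},
\[
\bfE\int_0^\infty K^\pi_t\,|\diff D_t|=\lim_{n\to\infty}\big(V_{\gamma_n}+(\gamma_n-1)v^R_{\pi^n}\big)=V+(\beta-1)c .
\]
Hence $v_\pi=V+(\beta-1)(c-v^R_\pi)$, which forces $v^R_\pi=c$ and $v_\pi=V$.

The final assertion holds because a convex function is differentiable at all but countably many points of the interior of its domain.
\end{proof}

\begin{Rem}\label{sharp}
(1) Theorem \ref{main} fails if $\cO$ is not closed. Take $\cO=[0,1)$, $D_t=e^{-t}$, $\beta=3$ and $X_t=1-1_{\{\xi\le t\wedge1\}}$ in its own filtration, where $\xi$ is exponential with mean $1$. For $a\in(0,1]$ and $t<\xi\wedge1$, waiting for a short time $h$ has conditional reward
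\[
e^{-t}\big(e^{-2h}+\tfrac32(1-e^{-2h})\big)>e^{-t}.
\]
So \eqref{defB} forces $\un B\ge X$, and $L=R=0$ satisfies (i)--(iv). But paying $X_t$ at a time $t<1$, and injecting when necessary, earns $e^{-2t}(1-\frac32(1-e^{-2(1-t)}))$. This is positive for $t$ near $1$.

(2) A finite value need not be attained. Take $\cO=[0,\infty)$, $D_t=2^{-t}$ and $\beta=2$. For $n\ge1$ let $X=8^n$ on $[3n,s_n)$, where $D_{s_n}=\frac12(1-2^{-n})8^{-n}$, and let $X=0$ elsewhere. By \eqref{val}, $V_\gamma=\sum_{n\ge1}(1-\frac\gamma2(1-2^{-n}))^+$ for $\gamma>1$. So $V=1$, while the right derivative at $2$ is $-\infty$.
\end{Rem}

\section{Optimal strategies for Markov additive processes}\label{S4}
Let $E$ be a Radon space. Let $(X,Y)$ be a conservative right process on $\bR\times E$ with laws $\bfP_{(x,y)}$, such that $X$ is c\`adl\`ag and $(X+h,Y)$ has law $\bfP_{(x+h,y)}$ under $\bfP_{(x,y)}$. Let $\bfq:E\to(0,\infty)$ be Borel, and suppose that $\frq(t):=\int_0^t\bfq(Y_s)\,\diff s$ is finite and tends to $\infty$ almost surely. We take $D_t=e^{-\frq(t)}$ and assume that
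\begin{equation}\label{A}
I_++I_-<\infty\qquad\text{under every }\bfP_{(x,y)} .
\end{equation}
This is implied by the conditions \eqref{M} and $\bfq>q>0$ of \cite{Nob2026}. Indeed, under \eqref{M} the mean of $X^*_t:=\sup_{s\le t}|X_s|$ grows at most linearly, and
\[
\int_0^\infty X^*_t\,|\diff D_t|=\int_{[0,\infty)}D_t\,\diff X^*_t\le q\int_0^\infty e^{-qt}X^*_t\,\diff t .
\]

In the classical--classical setting $\cO=[0,\infty)$. In the periodic--classical setting $\cO=\{T^\nu_k:k\ge1\}$, where $0=T^\nu_0<T^\nu_1<\cdots$ is a renewal sequence independent of $(X,Y)$ with interarrival law $\nu$. As in \cite[Section 2.2.2]{Nob2026}, the $T^\nu_k$ are stopping times at which $(X,Y)$ and the renewal sequence jointly start afresh. We write $V(x,y)$ for the value under $\bfP_{(x,y)}$, and we call a strategy optimal if it is so under every $\bfP_{(x,y)}$.

Put $\sigma:=\sigma^0_0$ and define
\begin{gather*}
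\rho_\tau(x,y):=\bfE_{(x,y)}[e^{-\frq(\tau)};\tau<\sigma]+\beta\,\bfE_{(x,y)}[e^{-\frq(\sigma)};\sigma\le\tau],\\
u(x,y):=\sup_{\tau\in\cT_0}\rho_\tau(x,y),\qquad
\un\bfb(y):=\inf\{x\ge0:u(x,y)\le1\},\qquad\ov\bfb(y):=\lim_{\gamma\downarrow\beta}\un\bfb^\gamma(y),
\end{gather*}
where $\un\bfb^\gamma$ is formed with $\gamma$ in place of $\beta$.

\begin{Lem}\label{id}
In both settings, $\un B_t=\un\bfb(Y_t)$ and $\ov B_t=\ov\bfb(Y_t)$ for all $t\in\cO$, almost surely under every initial law. Moreover, $u$ is non-increasing and right-continuous in $x$, and it is the right derivative $V'_+$ of $V$ in $x$.
\end{Lem}
The proof is in Appendix \ref{AppB}. By this lemma and Theorem \ref{dbl}, formula \eqref{K} gives one strategy that is optimal for all starting points. So $V(x,y)$ agrees with the value function of \cite{Nob2026}.

\subsection{Classical--classical setting}
Call a universally measurable $\bfb:E\to[0,\infty]$ \emph{regular} if $\bfb(Y)$ is a regular barrier for the augmented natural filtration of $(X,Y)$ under every initial law. This is a form of fine lower semicontinuity. We write $\pi_\bfb$ for $\pi_{\bfb(Y)}$, the Markov-modulated double barrier strategy.

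\begin{Thm}\label{MAP1}
An admissible strategy is optimal if and only if it satisfies {\rm(i)--(iv)} with $\un B=\un\bfb(Y)$ and $\ov B=\ov\bfb(Y)$ under every $\bfP_{(x,y)}$. The function $\un\bfb$ is regular and equals
\[
\un\bfb_V(y):=\sup\{x\ge0:V'_+(x,y)>1\}\qquad(\sup\varnothing=0).
\]
The strategy $\pi_{\un\bfb}$ exists, is admissible and is optimal. For each $(x,y)$ and all but countably many $\beta$, it is the only optimal strategy under $\bfP_{(x,y)}$.
\end{Thm}
\begin{proof}
By \eqref{A}, $V_\gamma$ is finite for all $\gamma\ge1$ under every $\bfP_{(x,y)}$. Combine Lemma \ref{id} with Proposition \ref{bar} and Theorems \ref{main}--\ref{exun}.
\end{proof}

The optimal barriers can also be recognized from their own hitting times. Put
\[
\tau_\bfb(t):=\inf\{s\ge t:X_s\ge\bfb(Y_s)\}.
\]

\begin{Thm}\label{MAP2}
For a regular function $\bfb$, the following are equivalent.
\begin{enumerate}
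\item[\rm(1)] The strategy $\pi_\bfb$ exists and is optimal.
\item[\rm(2)] $\un\bfb\le\bfb\le\ov\bfb$ on $E$.
\item[\rm(3)] For every $y\in E$,
\begin{align}
\rho_{\tau_\bfb(0)}(x,y)&\ge1\qquad\text{for all }x\in[0,\bfb(y)),\label{h1}\\
\rho_{\tau_\bfb(t)}(\bfb(y),y)&\le1\qquad\text{for all }t>0,\text{ if }\bfb(y)<\infty.\label{h2}
\end{align}
\end{enumerate}
\end{Thm}

The proof uses the operators
\[
Q_tf(x,y):=\bfE_{(x,y)}[D_tf(X_t,Y_t);t<\sigma]+\beta\,\bfE_{(x,y)}[D_\sigma;\sigma\le t]
\]
and the following approximation, which is established in Appendix \ref{AppB}:
\begin{equation}\label{rec}
u=\lim_{n\to\infty}u_{n,n2^n},\qquad\text{where }u_{n,0}:=1,\quad u_{n,m+1}:=1\vee Q_{2^{-n}}u_{n,m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MAP2}]
Write $\tau:=\tau_\bfb(0)$ and $f:=\rho_\tau$. By regularity, $X_\tau\ge\bfb(Y_\tau)$ on $\{\tau<\infty\}$.

Theorem \ref{dbl} gives (2)$\Rightarrow$(1). Assume (1) and start from $x\ge0$. Then $U^{\pi_\bfb}_0=x\wedge\bfb(y)$, so (iv) gives $\bfb(y)\le\ov\bfb(y)$ as $x\to\infty$. If $x>\bfb(y)$, then $\diff L^{\pi_\bfb}$ has an atom at $0$, and (iii) gives $\bfb(y)\ge\un\bfb(y)$. This proves (2).

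Assume (2). Then $u(\bfb(y),y)\le1$ whenever $\bfb(y)<\infty$, which gives \eqref{h2}. We have $\Lambda^\circ<0$ on $[0,\tau)$, and $\Lambda_\tau\ge0$ if $\tau<\infty$. By Lemma \ref{Z}(a), \eqref{Zb} and \eqref{defB},
\[
u(x,y)=\bfE_{(x,y)}[Z^0(\tau\wedge\sigma)]=f(x,y).
\]
As $u\ge1$, \eqref{h1} follows.

Assume (3). If $0\le x<\bfb(y)$, then $\tau>0$ under $\bfP_{(x,y)}$. So \eqref{h1} and Lemma \ref{Z}(b), with $S=0$ and $a=0$, give $x\le\ov\bfb(y)$. Hence $\bfb\le\ov\bfb$.

To prove $\bfb\ge\un\bfb$, note that $f\ge1$ everywhere by \eqref{h1}, and that $Q_tf=\rho_{\tau_\bfb(t)}$ by the Markov property. For $h>0$, put $\tau':=\inf\{s\ge t:X_s+h\ge\bfb(Y_s)\}$, so that $t\le\tau'\le\tau_\bfb(t)$. Then
\[
Q_tf(x+h,y)=\bfE_{(x,y)}[G^{-h}_0(\tau')]\le\bfE_{(x,y)}[G^0_0(\tau')]\le Q_tf(x,y).
\]
The equality is additivity, and the last inequality follows from the strong Markov property at $\tau'$ and $f\ge1$. With \eqref{h2}, we obtain
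\begin{equation}\label{above}
Q_tf(x,y)\le1\qquad\text{for }x\ge\bfb(y),\ t>0 .
\end{equation}
Outside the event $\{\tau<t\wedge\sigma\}$ we have $G^0_0(\tau_\bfb(t))=G^0_0(\tau)$. The strong Markov property at $\tau$ and \eqref{above} therefore give, for all $(x,y)$,
\[
Q_tf(x,y)-f(x,y)=\bfE_{(x,y)}\big[D_\tau\big(Q_{t-\tau}f(X_\tau,Y_\tau)-1\big);\tau<t\wedge\sigma\big]\le0 .
\]
By induction, $u_{n,m}\le f$ for all $n$ and $m$. Then \eqref{above} yields $u_{n,m+1}(x,y)=1$ for $x\ge\bfb(y)$. By \eqref{rec}, $u(x,y)=1$ for such $x$, so $\un\bfb\le\bfb$.
\end{proof}

\subsection{Periodic--classical setting}
In \cite[Section 3]{Nob2026} the two barriers are shown to be $\sup\{x\ge0:V'_+(x,y)>1\}$ and $\inf\{x\ge0:V'_+(x,y)<1\}$. By Lemma \ref{id}, the first is $\un\bfb(y)$. To identify the second, let $u^\gamma$ be $u$ formed with the cost $\gamma\ge0$. It is convex and $1$-Lipschitz in $\gamma$, and $u^0(x,y)\le\bfE_{(x,y)}[D_{T^\nu_1}]<1$. So $u(x,y)\ge1$ holds if and only if $u^\gamma(x,y)>1$ for all $\gamma>\beta$, and the second barrier is $\ov\bfb(y)$. Thus Theorem \ref{main} contains \cite[Theorem 3.3]{Nob2026}.

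\begin{Rem}
Let $\kappa_0$ and $\kappa_{0+}$ be the first times at which $X$, periodically reflected from above at $\bfb(Y)$, is negative and non-positive, respectively. It is suggested in \cite[Remark 3.1]{Nob2026} that the optimal barriers are characterized by
\begin{equation}\label{q}
\beta\,\bfE_{(\bfb(y),y)}[e^{-\frq(\kappa_0)}]\le1\le\beta\,\bfE_{(\bfb(y),y)}[e^{-\frq(\kappa_{0+})}],\qquad y\in E .
\end{equation}
(We have inserted the factor $\beta$, without which the second inequality forces $\bfb=0$.) This condition is not sufficient. Let $Y$ jump at rate $1$ from state $2$ to the absorbing state $1$, and call the jump time $\xi$. Take $X_t=X_0+t$, $\bfq=1$, $\nu=\delta_1$, $\beta=6$, $\bfb(1)=0$ and $\bfb(2)=1$. Then $\kappa_0=\infty$. From $y=1$ we have $\kappa_{0+}=0$. From $y=2$ we have $\kappa_{0+}=\lceil\xi\rceil$, and $\beta\bfE[e^{-\lceil\xi\rceil}]\ge3/e>1$. So \eqref{q} holds. However, $u^\gamma(x,y)=e^{-1}$ for all $x\ge0$ and all $\gamma$, so $\ov\bfb=0$. The strategy with barrier $\bfb$ violates (iv) on $\{Y_1=2\}$ and is not optimal.
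\end{Rem}

\appendix
\section{Proofs of the auxiliary results in Section \ref{S3}}\label{AppA}
We use the following facts on optimal stopping; see \cite[Appendix I]{DM}, \cite[Chapter II]{EK} and \cite{KQ}. Let $(g_t)_{t\in[0,\infty]}$ be a bounded, non-negative optional process with upper semicontinuous paths. Then there is an optional process $W$ with right limits, the Snell envelope, with these properties.
\begin{itemize}
\item[(F1)] For stopping times $S\le T$, $W_S=\esssup_{\tau\ge S}\bfE[g_\tau\mid\cF_S]\ge\bfE[W_T\mid\cF_S]$.
\item[(F2)] Almost surely, $W_t=g_t\vee W_{t+}$ for all $t<\infty$.
\item[(F3)] For each $S$ there is a stopping time $\tau^*\ge S$ with $W_{\tau^*}=g_{\tau^*}$ and $\bfE[W_S]=\bfE[g_{\tau^*}]$.
\end{itemize}
For a stopping time $T$, let $g^{a,T}$ equal $G^a_T$ on $(\cO\cap[T,\infty))\cup[\sigma^a_T,\infty]$ and $0$ elsewhere. This set is closed in $[0,\infty]$, and $G^a_T$ is upper semicontinuous. So the facts apply, and we call the Snell envelope $W^{a,T}$. Replacing $\tau$ by $\infty$ on $\{\tau\notin\cO\}$ does not decrease $g^{a,T}_\tau$. Also, $\sigma^a_S=\sigma^a_T$ on $\{T\le S\le\sigma^a_T\}$. Hence, for every stopping time $S$,
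\begin{equation}\label{WZ}
W^{a,T}_S=Z^a(S)\qquad\text{on }\{T\le S\le\sigma^a_T\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{bar}]
Let $a_n\uparrow a$. Then $\sigma^{a_n}_S\downarrow\sigma^a_S$. Given $\tau\in\cT_S$, let $\tau'=\tau$ on $\{\tau<\sigma^a_S\}$ and $\tau'=\infty$ elsewhere. Then $\tau'\in\cT_S$ and $G^{a_n}_S(\tau')\to G^a_S(\tau)$. With monotonicity in $a$, this gives $Z^{a_n}(S)\uparrow Z^a(S)$.

Let $\cR$ be a countable family of stopping times that contains the non-negative rational constants and exhausts the jumps of $X$. Every $t$ with $X_t>a$ lies in $[T,\sigma^a_T)$ for some $T\in\cR$. Indeed, take $T=t$ if $t$ is $0$ or a jump time, and a nearby rational otherwise. By \eqref{WZ} and the optional section theorem, the processes $W^{a,T}$, $T\in\cR$, agree where these intervals overlap. They therefore define one optional process $W^a$ on $\{X>a\}$, with $W^a_S=Z^a(S)$ on $\{S<\infty,\,X_S>a\}$. For $a\in\bQ$, put
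\[
\Gamma^a:=\cO\cap\{X>a\}\cap\{W^a=D\},\qquad\Lambda_t:=\sup\{a\in\bQ:t\in\Gamma^a\},
\]
with $\sup\varnothing=-\infty$. Then $\un B:=X-\Lambda$ is a barrier. By \eqref{Zb}, monotonicity of $Z^a$ and the section theorem, $\Gamma^a$ decreases in $a$. So, for real $a$, we have $\Lambda_S\ge a$ if and only if $S\in\Gamma^{a'}$ for all rational $a'<a$. By the first paragraph, this means that $S\in\cO$, $X_S\ge a$ and $Z^a(S)=D_S$. The condition $X_S\ge a$ is redundant by \eqref{Zb}. This proves \eqref{defB}. Uniqueness and monotonicity in $\beta$ follow from \eqref{defB} and the section theorem.

For regularity, fix $t$ and a rational $a<\limsup_{s\downarrow t}\Lambda_s$. There are $s_n\in\Gamma^a$ decreasing strictly to $t$. Hence $t\in\cO$, and $X_t>a$ because $\Lambda\le X$. Choose $T\in\cR$ with $T\le t<\sigma^a_T$. Then $W^{a,T}_{t+}=\lim_nD_{s_n}=D_t=g^{a,T}_t$, and (F2) gives $t\in\Gamma^a$. Thus $\Lambda_t\ge\limsup_{s\downarrow t}\Lambda_s$.
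\end{proof}

\begin{proof}[Proof of Lemma \ref{Z}]
(a) Write $W=W^{a,S}$ and $g=g^{a,S}$. The inequality follows from (F1) and \eqref{WZ}. Suppose first that $\Lambda<a$ on $[S,T)$, and take $\tau^*$ from (F3). On $\{\tau^*<T,\ \tau^*\in\cO\}$ we would have $Z^a(\tau^*)=D_{\tau^*}$, hence $\Lambda_{\tau^*}\ge a$. So this event is null, and $g_{\tau^*}=0$ on $\{\tau^*<T\}$. Consequently
\[
\bfE[W_S]=\bfE[g_{\tau^*}]\le\bfE[g_{\tau^*\vee T}]\le\bfE[W_T].
\]
If only $\Lambda^\circ<a$ on $[S,T)$, then $X-\un B^{\beta+1/n}<a$ there, so equality holds for the cost $\beta+1/n$. This change of cost alters $Z^a$ by at most $1/n$, and we let $n\to\infty$.

(b) Put $A_1:=\bfE[D_\tau1_{\{\tau<\sigma^a_S\}}\mid\cF_S]$ and $A_2:=\bfE[D_{\sigma^a_S}1_{\{\tau\ge\sigma^a_S\}}\mid\cF_S]$. On $\{\Lambda^\circ_S>a\}$ we have $A_1<D_S$, since $\tau>S$. By \eqref{defB}, we also have $A_1+(\beta+1/n)A_2\le D_S$ there for some random $n$. Together these give $A_1+\beta A_2<D_S$.
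\end{proof}

\begin{proof}[Proof of Lemma \ref{co}]
We have $|K_t-K_s|=\int_\bR|1_{\{K_t>a\}}-1_{\{K_s>a\}}|\,\diff a$. Sum over dyadic partitions and use monotone convergence. Since $K$ is right-continuous, this gives the formula for the variation.

(a) For a.e.\ $a$, all $N_m(a)$ are finite. Then $\chi^a$ is a c\`adl\`ag step function with at most $N_m(a)$ jumps in $[0,m)$. If $K_t=a$ and $\chi^a$ does not jump at $t$, then $\chi^a$ is constant near $t$, and by \eqref{sand} $a$ is a local extreme value of $K$. Each such value is the supremum or infimum of $K$ over an interval with rational endpoints, so there are only countably many.

(b) By \eqref{sand}, $K_t=\int_\bR(\chi^a_t-\chi^a_{0-})\,\diff a$. Hence $\diff K=\mu^+-\mu^-$, where $\mu^\pm:=\int_\bR(\diff\chi^a)^\pm\,\diff a$. Minimality of the Jordan decomposition gives $\mu^+\ge\diff L$ and $\mu^-\ge\diff R$. For dyadic $m'<m$,
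\[
(\mu^++\mu^-)([0,m'))\le\int_\bR N_{m'}(a)\,\diff a\le|\diff K|([0,m)).
\]
Letting $m'\uparrow m$ shows that $\mu^+=\diff L$ and $\mu^-=\diff R$.

(c) We treat $L$; the case of $R$ is symmetric. An upward jump of $\chi^a$ at $t$ implies $K_{t-}\le a\le K_t$. If $K\le h$ $\diff L$-a.e., then by (b), for a.e.\ $a$ every upward jump time satisfies $a\le K_t\le h_t$. Conversely, suppose that $h\ge a$ at the upward jumps, for a.e.\ $a$. If such a jump occurs at a continuity point $t$ of $K$, then $K_t=a\le h_t$. By (b), $\diff L$ does not charge the continuity points at which $K>h$. If $\Delta K_t>0$, then $\chi^a$ jumps upwards at $t$ for a.e.\ $a\in(K_{t-},K_t)$, so $h_t\ge K_t$.
\end{proof}

\section{Proof of Lemma \ref{id} and of \eqref{rec}}\label{AppB}
Consider first the classical--classical setting. Let $\cE^e$ be the $\sigma$-field on $\bR\times E$ generated by the $\alpha$-excessive functions of $(X,Y)$, $\alpha>0$. We use these standard properties of right processes \cite{Sha}: $\cE^e$ lies between the Borel and the universally measurable sets; the semigroup preserves bounded $\cE^e$-measurable functions; and for such a function $f$, the process $f(X,Y)$ is indistinguishable from an optional process under every initial law. By the Markov property and a monotone class argument, $Q_t$ also preserves these functions. By additivity, so does translation in $x$. In particular every $u_{n,m}$ is $\cE^e$-measurable.

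Let $S$ be a finite stopping time and put $S_k:=S+k2^{-n}$. By backward induction, the strong Markov property and additivity, the discrete Snell envelope of $(G^a_S(S_k))_{0\le k\le m}$ is
\[
D_{S_k}\,u_{n,m-k}(X_{S_k}-a,Y_{S_k})\,1_{\{S_k<\sigma^a_S\}}+\beta D_{\sigma^a_S}1_{\{S_k\ge\sigma^a_S\}} .
\]
For $k=0$ and $m\ge1$ this equals $D_Su_{n,m}(X_S-a,Y_S)$. Indeed, on $\{\sigma^a_S=S\}$ the strong Markov property gives $\bfP_{(X_S-a,Y_S)}(\sigma=0)=1$, so $u_{n,m}(X_S-a,Y_S)=\beta$. For $m=n2^n$ the grids increase with $n$. Any stopping time $\tau\ge S$ can be rounded up to the grid and truncated at $S+n$. Since $G^a_S$ is bounded, right-continuous and continuous at $\infty$, the Snell envelopes at $k=0$ increase to $Z^a(S)$. The case $S=0$, $a=0$ gives \eqref{rec}, and in general
\begin{equation}\label{Zu}
Z^a(S)=D_S\,u(X_S-a,Y_S).
\end{equation}

By Proposition \ref{bar} and \eqref{Zu} with $S=0$, the function $u$ is non-increasing and right-continuous in $x$. It equals $\beta$ for $x<0$. Thus $u(x,y)\le1$ if and only if $x\ge\un\bfb(y)$, and
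\[
x-\un\bfb(y)=\sup\{a\in\bQ:u(x-a,y)\le1\}
\]
is $\cE^e$-measurable. So $\un\bfb$ is universally measurable and $\un\bfb(Y)$ is optional. By \eqref{defB} and \eqref{Zu}, $\un\bfb(Y)$ agrees with $\un B$ at all finite stopping times, and the two processes are indistinguishable. Applying this with the costs $\beta+1/n$ gives $\ov B=\ov\bfb(Y)$.

In the periodic--classical setting, run the same backward induction along the $T^\nu_k$, with $T^\nu_1$ in place of $t$ in the definition of $Q_t$. It shows that $u$ is universally measurable and that
\[
Z^a(0)=u(X_0-a,Y_0),\qquad Z^a(T^\nu_k)=D_{T^\nu_k}\big(1\vee u(X_{T^\nu_k}-a,Y_{T^\nu_k})\big),\quad k\ge1 .
\]
As before, $u$ is non-increasing and right-continuous in $x$, and \eqref{defB} identifies both barriers at the countably many times $T^\nu_k$.

It remains to show that $V'_+=u$, in either setting. Work under $\bfP_{(x,y)}$ and let $h>0$. By \eqref{defB}, the problem with capital $X+h$ has the same barriers as the original one. By Theorem \ref{dbl}, its value is attained by the path functional \eqref{K} built from $\un\bfb$, so by additivity this value is $V(x+h,y)$. Its switching problem at level $a+h$ is the original one at level $a$, with initial state $1_{\{a<-h\}}$ instead of $1_{\{a<0\}}$. For a.e.\ $a$, the levels of the two double barrier strategies both satisfy (s1)--(s3). Applying Lemma \ref{sw}(a) in both directions and using \eqref{val}, we obtain
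\[
V(x+h,y)-V(x,y)=\int_{-h}^0\bfE_{(x,y)}[Z^a(0)]\,\diff a=\int_x^{x+h}u(z,y)\,\diff z .
\]
Since $u$ is right-continuous in $x$, $V'_+=u$. \qed

\end{document}
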